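\documentclass[leqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,tikz-cd}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{cns}[nul]{Construction}
\newtheorem{exm}[nul]{Example}
\newtheorem{wrn}[nul]{Warning}
\newtheorem*{exm*}{Example}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}{Corollary}[nul]
\newtheorem*{locthm*}{Localization Theorem}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bCat}{\mathbb{C}\mathrm{at}}
\newcommand{\bWald}{\mathbb{W}\mathrm{ald}}
\newcommand{\Kan}{\mathbf{Kan}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Mack}{\mathbf{Mack}}
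\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Wald}{\mathbf{Wald}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\ord}[1]{\langle #1\rangle}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\gp}{\mathit{gp}}
\newcommand{\op}{\mathit{op}}

\title{Unfurling models all connective spectral Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick's \emph{unfurling} makes the algebraic $K$-theory of a Waldhausen bicartesian fibration into a connective spectral Mackey functor. We prove that this construction is a Dwyer--Kan localization: inverting the $K$-equivalences between such fibrations yields exactly the $\infty$-category of connective spectral Mackey functors. In particular, every one of these is realized, functorially, by Waldhausen $\infty$-categories whose transfers are adjoint to their restrictions. In an $(\infty,2)$-categorical form, the theorem holds over every disjunctive triple.

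Stable $\infty$-categories cannot replace Waldhausen $\infty$-categories here. We exhibit a triple that has nonzero Mackey functors, but over which every stable fibration has vanishing $K$-theory.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Summary}

Barwick's construction of equivariant algebraic $K$-theory \cite{Bar17} starts from a disjunctive triple $(C,C_{\dag},C^{\dag})$ and a \emph{Waldhausen bicartesian fibration} over it. Such a fibration provides a Waldhausen $\infty$-category $X(c)$ for each object $c$, an exact functor $f^{\star}$ for each egressive morphism $f$, and an exact functor $f_!$ for each ingressive morphism $f$. When both are defined, $f_!$ is left adjoint to $f^{\star}$. These functors satisfy base change, and coproducts in $C$ are carried to direct sums. The main theorem of \cite{Bar17} says that, after unfurling, the spectra $\KK X(c)$ form a Mackey functor. One thus has a functor
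\[
\KK\colon\{\textrm{Waldhausen bicartesian fibrations}\}\to\Mack(C,C_{\dag},C^{\dag};\Sp_{\geq0}).
\]
Barwick also shows that the Burnside Mackey functor lies in its image.

It is not clear what else does. The units and counits that tie the transfers to the restrictions are not invertible, and nothing in a Mackey functor corresponds to them. One might therefore expect the $K$-theory of a bicartesian fibration to satisfy extra relations, or to carry extra structure. We prove that it does neither.

\begin{locthm*}
Suppose $(C,C_{\dag},C^{\dag})$ a small disjunctive triple in which either every morphism is egressive or every morphism is ingressive. Then the functor $\KK$ above admits a section, and it exhibits $\Mack(C,C_{\dag},C^{\dag};\Sp_{\geq0})$ as the Dwyer--Kan localization of the $\infty$-category of Waldhausen bicartesian fibrations at the morphisms that induce equivalences on $K$-theory.
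\end{locthm*}

Throughout, we take it as part of the definition of a disjunctive triple that $C$ is extensive (Ex.~\ref{exm:spans}). The theorem applies to all the examples studied in \cite{Bar17}, after a change of universe for the large ones.

\begin{exm*} For the category of finite sets, the theorem says that $K$-theory induces an equivalence
\[
\Wald_{\infty}[(K\textrm{-equivalences})^{-1}]\simeq\Sp_{\geq0}.
\]
As far as we know, even this case is new.
\end{exm*}

\begin{exm*} For a profinite group $G$, consider systems of Waldhausen $\infty$-categories, indexed by the orbits $G/H$ with $H$ open, whose restriction functors have exact left adjoints satisfying the double coset formula. The theorem says that these model the homotopy theory of connective $G$-spectra.
\end{exm*}

The hypothesis on the two classes of morphisms serves only to identify bicartesian fibrations with $2$-functors on the $(\infty,2)$-category of spans. For such $2$-functors we prove the theorem over \emph{every} small disjunctive triple, complete or not, and indeed over any $(\infty,2)$-category with similar formal properties (Cor.~\ref{cor:main}).

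The theorem follows from a factorization statement (Th.~\ref{thm:main}): any morphism $\KK X\to M$ of connective Mackey functors is induced, functorially, by a morphism $X\to T$ with $\KK T\simeq M$. We build $T$ by attaching cells. The cells are Waldhausen $\infty$-categories of \emph{forests} (\S\ref{sect:forests}), which corepresent sequences of cofibrations. To attach one, we construct a cone for any exact functor from forests to an arbitrary Waldhausen $\infty$-category, and we show that its $K$-theory is the expected cofiber (\S\S\ref{sect:cone}--\ref{sect:Kcone}). This is the main step. The cone is $2$-functorial, so it preserves the adjunctions between restrictions and transfers.

In the appendix we show that the corresponding statements for stable $\infty$-categories are false. Realization fails over a triple of profinite sets (Pr.~\ref{prp:counter}), and localization fails already over finite sets (Wrn.~\ref{wrn:stable}).

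\subsection*{Related work} The model for the theorem is Thomason's result that symmetric monoidal categories model all connective spectra \cite{Tho95}. For finite groups, Lenz \cite{Len} proved an analogue for symmetric monoidal categories with a group action. Calle, Chan and P\'eroux \cite{CCP} proved one for Mackey functors in symmetric monoidal categories, where the transfers are not required to be adjoints. Calle and Chan \cite{CC} showed that every connective spectrum is the $K$-theory of a classical Waldhausen category with weak equivalences, and that the homotopy category of connective spectra is a retract of the corresponding localization. The Waldhausen $\infty$-categories used here have no weak equivalences other than the equivalences.

The closest results concern stable $\infty$-categories. Ramzi, Sosnilo and Winges proved that every spectrum is the nonconnective $K$-theory of one \cite{RSW1}, and that localizing motives are a localization of the $\infty$-category of all of them \cite{RSW2}. Hilman and Ramzi \cite{HR} extended both results to finite groups $G$. In particular, they realize every genuine $G$-spectrum by a $G$-stable category, whose transfers are adjoints. Our theorem does not contain theirs, since our spectra are connective and our categories are not stable. It goes further in two directions: the triple is arbitrary, and the localization is identified with the Mackey functors themselves. By the appendix, neither extension is available for stable $\infty$-categories.

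Unfurling itself has been reworked by Haugseng, Hebestreit, Linskens and Nuiten \cite{HHLN}. Cnossen, Lenz and Ramzi \cite{CLR} identified it with the extension given by the universal property of spans \cite{Mac,Ste}, and we rely on this.

The idea of forming cofibers by adjoining countable sums and passing to germs at infinity goes back to Karoubi \cite{Kar} and Wagoner \cite{Wag}; compare Priddy \cite{Pri} for finite sets. Countable sums are also the means by which cofibers are categorified in \cite{RSW1,RSW2}. Our cone is a version of this idea for Waldhausen $\infty$-categories that are neither additive nor stable.

%----------------------------------------------------------------------%

\section{Preliminaries}

\begin{ntn} Our terminology is that of \cite{Bar17,HTT}. We write $\iota$ for the interior $\infty$-groupoid, $\Kan$ for the $\infty$-category of spaces, and $\ord{n}$ for the ordered set $\{1<\dots<n\}$. The group completion $N^{\gp}$ of a commutative monoid $N$ in spaces is regarded as a connective spectrum. Group completion preserves colimits, and the cofiber of a map $N'\to N$ of commutative monoids is the orbit space $N/N'$.

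We write $\bCat$, $\bCat^{\sqcup}$ and $\bWald$ for the $(\infty,2)$-categories of small $\infty$-categories, of small $\infty$-categories with finite coproducts, and of small Waldhausen $\infty$-categories. The $1$-morphisms are, respectively, all functors, the functors that preserve finite coproducts, and the exact functors. The $2$-morphisms are all natural transformations. A \textbf{\emph{$2$-functor}} is a functor of $(\infty,2)$-categories. We use the Yoneda lemma for these \cite{Hin}.
\end{ntn}

\begin{nul}\label{nul:K} A Waldhausen $\infty$-category $X$ is a pointed $\infty$-category with a subcategory of cofibrations. This subcategory contains the equivalences and the maps $0\to x$, and pushouts of cofibrations exist and are cofibrations. A \textbf{\emph{flag}} of length $n$ is a sequence of cofibrations $x_1\rightarrowtail\dots\rightarrowtail x_n$. The flags span a full subcategory $S_nX\subset\Fun(\ord{n},X)$. These form Waldhausen's simplicial object $S_{\bullet}X$, in which $S_0X=0$ and the edge $\{0,i\}\subset[n]$ selects $x_i$.

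For an $\infty$-category $Y$ with finite coproducts, put $\KK^{\oplus}Y=(\iota Y)^{\gp}$. The connective $K$-theory spectrum of $X$ is given by
\[
\Sigma\KK X\simeq|\KK^{\oplus}S_{\bullet}X|,
\]
and there is a canonical map $\KK^{\oplus}X\to\KK X$. We use the following facts from \cite{Bar16}. Finite products in $\Wald_{\infty}$ are direct sums. Finite products and filtered colimits are computed on underlying $\infty$-categories, and $\KK$ preserves them. Finally, the additivity theorem holds: a cofiber sequence $F'\rightarrowtail F\to F''$ of exact functors gives $\KK F\simeq\KK F'+\KK F''$.
\end{nul}

\begin{ntn} For a Waldhausen $\infty$-category $X$, let $\overline{X}\subset\Fun(X^{\op},\Kan)$ be spanned by the presheaves that carry $0$ to a point and pushouts along cofibrations to pullbacks. This is a pointed presentable $\infty$-category. The Yoneda embedding $X\subset\overline{X}$ is the universal functor to a cocomplete $\infty$-category that preserves the initial object and these pushouts \cite[Pr.~5.3.6.2]{HTT}. Filtered colimits in $\overline{X}$ are computed objectwise, so the objects of $X$ are compact.
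\end{ntn}

The next lemma is how we shall recognize that enough cells have been attached.

\begin{lem}\label{lem:gp} Suppose $N_0\to N_1\to\cdots$ a sequence of commutative monoids over a grouplike commutative monoid $Q$, with colimit $N$. Let $Z_m$ be the fiber of $N_m\to Q$. Assume that $N_0\to Q$ admits a section as a map of spaces, and that for infinitely many $m$ the map of spaces $Z_m\to\Omega^{\infty}N^{\gp}$ is nullhomotopic. Then $\Omega^{\infty}N^{\gp}\to Q$ is an equivalence.
\begin{proof} Let $Z=\colim Z_m$, the fiber of $N\to Q$. Since $\pi_0N\to\pi_0Q$ is surjective, every element of $\pi_0N$ can be added to another to land in the image of $\pi_0Z$. Hence $N/Z$ is grouplike. The map $N/Z\to Q$ is surjective on $\pi_0$ and has fiber $Z/Z\simeq\ast$, so it is an equivalence. We obtain a fiber sequence
\[
\Omega^{\infty}Z^{\gp}\to\Omega^{\infty}N^{\gp}\to Q.
\]
The section splits the middle term as a product of spaces, so the first map has a left inverse. Thus $Z_m\to\Omega^{\infty}Z^{\gp}$ is nullhomotopic for infinitely many $m$, and the image of $H_{\ast}(Z)\to H_{\ast}(\Omega^{\infty}Z^{\gp})$ is $\mathbf{Z}\cdot1$. By the group completion theorem \cite{MS}, the target is the localization of the source at $\pi_0Z$. All elements of $\pi_0Z$ map to $1$, so the target is $\mathbf{Z}$. An acyclic infinite loop space is contractible, whence $Z^{\gp}\simeq0$.
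\end{proof}
\end{lem}

\begin{nul}\label{nul:extensive} An $\infty$-category $D$ with finite coproducts is \textbf{\emph{extensive}} if the functor $\prod_iD_{/U_i}\to D_{/\coprod_iU_i}$ is an equivalence for every finite family $(U_i)$. The summands of an object then form a Boolean algebra of subobjects, and they can be pulled back along any map. We use set-theoretic notation for them. A coproduct-preserving functor between extensive $\infty$-categories preserves summands, complements, and preimages of summands.

If $D$ is small and extensive, the $\infty$-category $\mathscr{T}=\mathscr{P}_{\Sigma}(D)$ of presheaves that preserve finite products is the $\infty$-topos of sheaves for the topology of finite coproduct decompositions \cite[Lm.~2.4]{BH}. We call the objects of $D\subset\mathscr{T}$ \textbf{\emph{finite}}. They are compact and closed under finite coproducts. They are also closed under summands: if a finite object $U$ is a coproduct in $\mathscr{T}$, then on each member of some finite decomposition of $U$ in $D$ the identity factors through one of the summands.
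\end{nul}

\begin{lem}\label{lem:tensor} Suppose $D$ a small extensive $\infty$-category and $Z$ a space. Then the tensor $Z\otimes D$, formed in $\bCat^{\sqcup}$, is extensive, and the map of commutative monoids $Z\otimes\iota D\to\iota(Z\otimes D)$ is an equivalence.
\begin{proof} Let $\underline{Z}\in\mathscr{T}$ be the constant sheaf. By descent, $\mathscr{P}_{\Sigma}(Z\otimes D)\simeq Z\otimes\mathscr{T}\simeq\mathscr{T}_{/\underline{Z}}$. So $Z\otimes D$ is the full subcategory of $\mathscr{T}_{/\underline{Z}}$ spanned by the finite coproducts of objects $U\to1\to\underline{Z}$, where $U\in D$ and $1\to\underline{Z}$ is given by a point of $Z$.

For $U\in D$, the functor $Z\mapsto\underline{Z}(U)$ preserves sifted colimits. Its value on a finite set $Z$ is the set of $Z$-indexed decompositions of $U$. As every space is a sifted colimit of finite sets, every map $U\to\underline{Z}$ is a finite coproduct of the above kind. Hence $Z\otimes D\simeq D_{/\underline{Z}}$, which is extensive. Its interior $\colim_{U\in\iota D}\underline{Z}(U)$ preserves sifted colimits in $Z$, and it is $(\iota D)^Z$ when $Z$ is a finite set. This proves the last claim.
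\end{proof}
\end{lem}

%----------------------------------------------------------------------%

\section{Waldhausen modules}

We first isolate the properties of spans that the proof uses.

\begin{dfn}\label{dfn:A} A small $(\infty,2)$-category $\bA$, with underlying $\infty$-category $A$, is \textbf{\emph{disjunctive}} if the following conditions hold.
\begin{enumerate}[(\ref{dfn:A}.1)]
\item Each $\bA(a,b)$ is extensive, and composition preserves finite coproducts separately in each variable.
\item The $\infty$-category $A$ admits direct sums, and $\bA(a,\bigoplus_ib_i)\simeq\prod_i\bA(a,b_i)$ for each finite family $(b_i)$.
\end{enumerate}
A \textbf{\emph{Waldhausen $\bA$-module}} is a $2$-functor $\bA\to\bWald$ that preserves finite products. These form an $\infty$-category $\Wald(\bA)$. Write $\Mack(A;\Sp_{\geq0})$ for the $\infty$-category of functors $A\to\Sp_{\geq0}$ that preserve direct sums. Restricting to $A$ and applying $K$-theory gives a functor
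\[
\KK\colon\Wald(\bA)\to\Mack(A;\Sp_{\geq0}).
\]
A \textbf{\emph{$K$-equivalence}} is a morphism that it inverts.
\end{dfn}

\begin{exm}\label{exm:spans} Suppose $(C,C_{\dag},C^{\dag})$ a small disjunctive triple \cite[\S5]{Bar17}. We require $C$ to be extensive; this is our reading of the condition that coproducts be disjoint unions. Let $\bA$ be the $(\infty,2)$-category of spans \cite[\S2]{CLR}. Its underlying $\infty$-category is $A^{\eff}(C,C_{\dag},C^{\dag})$, and $\bA(c,d)$ is the full subcategory of $C_{/c}\times_CC_{/d}$ on the spans $c\leftarrow U\to d$ with egressive left leg and ingressive right leg.

Both classes of morphisms are compatible with coproducts, so this subcategory is closed under finite coproducts and summands. It is therefore extensive. Composition preserves finite coproducts because pullback does, and $\bA(c,\coprod_id_i)\simeq\prod_i\bA(c,d_i)$ because $C$ is extensive. Thus $\bA$ is disjunctive.
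\end{exm}

\begin{nul}\label{nul:compare} In this example, assume that $C^{\dag}=C$. The universal property of spans (\cite[Th.~4.2.6]{Mac}, \cite[Th.~3.4.18]{Ste}; see \cite[\S2]{CLR}) says the following. Restriction identifies $2$-functors on $\bA$, with any target, with the functors on $C^{\op}$ for which each ingressive $f^{\star}$ has a left adjoint satisfying base change. Morphisms correspond to natural transformations that commute with these left adjoints. If instead $C_{\dag}=C$, one obtains the functors on $C$ for which each egressive $f_!$ has a right adjoint satisfying base change.

Take the target to be $\bWald$ and unstraighten. In either case, $\Wald(\bA)$ becomes the $\infty$-category of Waldhausen bicartesian fibrations in the sense of \cite[\S10]{Bar17}. Its morphisms are the fiberwise exact functors over $C$ that preserve cartesian edges over egressive morphisms and cocartesian edges over ingressive morphisms. By the main theorem of \cite{CLR}, the restriction of the $2$-functor to $A^{\eff}(C,C_{\dag},C^{\dag})$ is, naturally, the functor that classifies the unfurling. So the functor $\KK$ of Df.~\ref{dfn:A} is Barwick's.
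\end{nul}

Here is the main result. Its proof occupies the rest of the body of the paper.

\begin{thm}\label{thm:main} Suppose $\bA$ a disjunctive $(\infty,2)$-category. To a Waldhausen $\bA$-module $X$, an object $M\in\Mack(A;\Sp_{\geq0})$ and a morphism $\phi\colon\KK X\to M$, one may assign a morphism of Waldhausen $\bA$-modules
\[
\eta\colon X\to T(X,\phi)
\]
and an equivalence $\KK T(X,\phi)\simeq M$ that carries $\KK\eta$ to $\phi$. This assignment is functorial in $(X,M,\phi)$. Moreover, $\KK^{\oplus}T(X,\phi)\to\KK T(X,\phi)$ is an equivalence.
\end{thm}

\begin{cor}\label{cor:main} The functor $\KK\colon\Wald(\bA)\to\Mack(A;\Sp_{\geq0})$ admits a section, and it is a Dwyer--Kan localization at the $K$-equivalences. The same holds after applying $\Fun(I,-)$, for any $\infty$-category $I$. Every morphism $\KK X\to\KK X'$ is induced by a diagram $X\to T\leftarrow X'$ whose second arrow is a $K$-equivalence.
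\begin{proof} Put $\Gamma M=T(0,0\to M)$, so that $\KK\Gamma\simeq\id$. The morphism $0\to X$ induces the second arrow in a natural diagram of $K$-equivalences
\[
X\to T(X,\id_{\KK X})\leftarrow\Gamma\KK X.
\]
Hence $\Gamma$ is inverse to the functor that $\KK$ induces on the localization. The same functors and natural transformations work for $I$-diagrams. For the last claim, given $\phi\colon\KK X\to\KK X'$, apply the theorem to $(\phi,\id)\colon\KK(X\oplus X')\to\KK X'$.
\end{proof}
\end{cor}

In view of \ref{nul:compare}, this contains the Localization Theorem. We now fix a disjunctive $\bA$ and describe the free objects.

\begin{lem}\label{lem:automatic} The values of a product-preserving $2$-functor $\bA\to\bCat$ admit finite coproducts. Any morphism between two such $2$-functors preserves them.
\begin{proof} The $1$-morphisms $b\to b\oplus b$ and $b\to0$ induce functors on each $\bA(a,-)$ that have left adjoints. By (\ref{dfn:A}.1), these left adjoints commute with precomposition. Hence the two $1$-morphisms have left adjoints in $\bA$. A product-preserving $2$-functor $Y$ carries them to left adjoints of $Y(b)\to Y(b)^2$ and $Y(b)\to\ast$. A morphism of $2$-functors is compatible with these adjunctions, including their units and counits.
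\end{proof}
\end{lem}

\begin{ntn} Let $a$ range over a set of representatives for the objects of $\bA$. For a family of spaces $Z=(Z_a)$, form the colimit
\[
D_Z=\coprod_aZ_a\otimes\bA(a,-)
\]
objectwise, as a $2$-functor $\bA\to\bCat^{\sqcup}$. The identities give maps $Z_a\to\iota D_Z(a)$.
\end{ntn}

\begin{lem}\label{lem:free} The $2$-functor $D_Z$ preserves finite products, and its values are extensive. For any product-preserving $Y\colon\bA\to\bCat^{\sqcup}$ and any $M\in\Mack(A;\Sp_{\geq0})$, restriction gives equivalences
\begin{align*}
\Map(D_Z,Y)&\simeq\prod_a\Map(Z_a,\iota Y(a)),\\
\Map(\KK^{\oplus}D_Z,M)&\simeq\prod_a\Map(Z_a,\Omega^{\infty}M(a)).
\end{align*}
\begin{proof} Finite products in $\bCat^{\sqcup}$ are direct sums, so they commute with colimits. An arbitrary coproduct in $\bCat^{\sqcup}$ is a filtered colimit of finite products. It therefore preserves extensivity and commutes with $\iota$. With Lm.~\ref{lem:tensor}, this proves the first sentence and identifies $\iota D_Z$ with $\coprod_aZ_a\otimes\Map_A(a,-)$, formed in commutative monoids.

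The first equivalence follows from Lm.~\ref{lem:automatic} and the Yoneda lemma for $\bA$. Since $A$ admits direct sums, product-preserving functors on $A$ with values in commutative monoids are the same as those with values in spaces. So the second equivalence follows from the Yoneda lemma for $A$.
\end{proof}
\end{lem}

%----------------------------------------------------------------------%

\section{Forests}\label{sect:forests}

In this section and the next two, we fix an integer $k\geq1$ and a small extensive $\infty$-category $D$, and we put $\mathscr{T}=\mathscr{P}_{\Sigma}(D)$.

\begin{nul} Call an object of $\mathscr{T}$ \textbf{\emph{countable}} if it is a countable coproduct of finite objects. Summands of countable objects are countable. By compactness, any map from a finite object to a countable one factors through a finite summand.

Write $U_+=U\sqcup1\in\mathscr{T}_{\ast}$. A pointed map $U_+\to V_+$ amounts to a summand of $U$ and a map from that summand to $V$. When $U$ and $V$ are countable, we call it \textbf{\emph{proper}} if the preimage in $U$ of every finite summand of $V$ is finite. Proper maps are closed under composition. Summand inclusions are proper, and so is any map with $U$ finite. A map out of $(U\sqcup U')_+$ is proper just in case both of its restrictions are.
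\end{nul}

\begin{dfn} Let $\mathscr{F}=\Fun(\ord{k}^{\op},\mathscr{T}_{\ast})$. A \textbf{\emph{forest}} is an object
\[
u=(U_{1+}\leftarrow U_{2+}\leftarrow\dots\leftarrow U_{k+})
\]
of $\mathscr{F}$ in which the levels $U_i$ are countable and the maps are proper. It is \textbf{\emph{finite}} if all its levels are. Forests and levelwise proper maps form a subcategory $\hPhi\subset\mathscr{F}$. The finite forests span a subcategory $\Phi$, which is full in both $\hPhi$ and $\mathscr{F}$. We write $\Phi_kD$ and $\hPhi_kD$ when $k$ and $D$ vary.

A \textbf{\emph{subforest}} $v\subset u$ is a subobject given by summands $V_i\subset U_i$. It is \textbf{\emph{cofinite}} if every $U_i\setminus V_i$ is finite. It is a \textbf{\emph{summand}} of $u$ if these complements form a subforest $u\setminus v$; then $u=v\vee(u\setminus v)$.
\end{dfn}

When $D$ is the category of finite sets, each element of $U_{i+1}$ has at most one parent in $U_i$, and each element has finitely many children. A subforest is closed under parents, and a summand is a union of whole trees.

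\begin{nul}\label{nul:forestpushout} Suppose $u\subset u'$ a subforest and $u\to u''$ a morphism of $\hPhi$. The pushout in $\mathscr{F}$ has levels $U''_i\sqcup(U'_i\setminus U_i)$. Since properness can be checked on the two summands, it is a forest, it is also the pushout in $\hPhi$, and it contains $u''$ as a subforest. So $\hPhi$ and $\Phi$ are Waldhausen $\infty$-categories, with the inclusions of subforests as cofibrations.

Cofinite subforests are closed under finite intersections. By properness, they are also closed under preimages along morphisms of $\hPhi$. The intersection of a summand of $u$ with a subforest $v\subset u$ is a summand of $v$.
\end{nul}

\begin{lem}\label{lem:exhaust} Suppose $u$ a forest. Any family of finite summands $B_i\subset U_i$ is contained in a finite summand of $u$.
\begin{proof} For $i=k-1,\dots,1$ in turn, enlarge $B_i$ to a finite summand such that $B_{i+1}$ maps into $B_{i+}$. Then, for $i=1,\dots,k-1$ in turn, add to $B_{i+1}$ the preimage of $B_i$, which is finite by properness. The result is a subforest, and so is its complement.
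\end{proof}
\end{lem}

\begin{cor}\label{cor:exhaust} Every forest is the colimit in $\mathscr{F}$ of a cofinal sequence of finite summands. If $u\subset u'$ is a subforest and $v\subset u$ is cofinite, then there is a cofinite summand $s$ of $u'$ with $s\cap u\subset v$.
\end{cor}

\begin{lem}\label{lem:swindle} One has $\KK^{\oplus}S_n\hPhi\simeq0$ for every $n$. In particular, $\KK\hPhi\simeq0$.
\begin{proof} The endofunctor $\sigma u=\bigvee_{\mathbf{N}}u$ of $\mathscr{F}$ preserves forests, proper maps, subforests and wedges. The equivalence $\id\vee\sigma\simeq\sigma$ therefore shows that the identity of $\KK^{\oplus}S_n\hPhi$ is zero.
\end{proof}
\end{lem}

\begin{ntn} For $V\in D$ and $0\leq i\leq k$, let $e_iV$ be the forest that is constant at $V_+$ in levels $\leq i$ and zero above. For $i\geq1$, a map $e_iV\to u$ is the same as a pointed map $V_+\to U_{i+}$. The flags $e_1V\rightarrowtail\dots\rightarrowtail e_kV$ define a coproduct-preserving functor $e\colon D\to S_k\Phi$.
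\end{ntn}

\begin{prp}\label{prp:universal} The inclusion $\Phi\subset\mathscr{F}$ induces an equivalence $\overline{\Phi}\simeq\mathscr{F}$. For any Waldhausen $\infty$-category $X$, composition with $e$ is an equivalence
\[
\bWald(\Phi,X)\simeq\bCat^{\sqcup}(D,S_kX).
\]
\begin{proof} By the universal properties of $\mathscr{P}_{\Sigma}$, of presheaves and of pointed objects, $e$ identifies colimit-preserving functors from $\mathscr{F}$ to a pointed presentable $\mathscr{E}$ with functors $D\to\Fun(\ord{k},\mathscr{E})$ that preserve finite coproducts. So any $h\in\bCat^{\sqcup}(D,S_kX)$ extends to a colimit-preserving functor $\overline{h}\colon\mathscr{F}\to\overline{X}$.

We claim that $\overline{h}$ restricts to an exact functor $\Phi\to X$. Given a subforest $u\subset u'$ in $\Phi$, let $u^{i}$ agree with $u'$ in levels $\leq i$ and with $u$ above. Then $u^{i-1}\subset u^{i}$ is a pushout of $e_{i-1}V\to e_iV$, where $V=U'_i\setminus U_i$. The functor $\overline{h}$ carries the latter map to a cofibration of $X$, and $X\subset\overline{X}$ is full and closed under pushouts of cofibrations. By induction on $i$, if $\overline{h}u\in X$, then $\overline{h}u\to\overline{h}u'$ is a cofibration of $X$. Taking $u=0$ shows that $\overline{h}(\Phi)\subset X$, and the claim follows.

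Apply this to $h=e$ to obtain $L\colon\mathscr{F}\to\overline{\Phi}$ with $L(\Phi)\subset\Phi$. Let $R\colon\overline{\Phi}\to\mathscr{F}$ extend the inclusion. Then $RL\simeq\id$ by the universal property of $\mathscr{F}$. Since $R$ is fully faithful on $\Phi$, the restriction $L|\Phi$ is the Yoneda embedding. Hence $LR\simeq\id$.

Both sides of the asserted equivalence are now full subcategories of the $\infty$-category of colimit-preserving functors $\mathscr{F}\to\overline{X}$. The left side is clearly contained in the right, and the claim gives the other containment.
\end{proof}
\end{prp}

\begin{prp}\label{prp:Kforest} The functors $e_1,\dots,e_k$ induce an equivalence $(\KK^{\oplus}D)^k\simeq\KK\Phi$.
\begin{proof} Suppose first that $k=1$. Then $\iota\Phi\simeq\iota D$. Summands have unique complements, so passing to successive quotients gives $\iota S_n\Phi\simeq(\iota D)^n$. Thus $\iota S_{\bullet}\Phi$ is the bar construction on $\iota D$, and $\KK\Phi\simeq\KK^{\oplus}D$.

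In general, filter a finite forest by its subforests in levels $\leq i$. This is a filtration of the identity by exact functors, whose $i$-th quotient is $U_i$ placed in level $i$. By additivity, evaluation at the $k$ levels gives an equivalence $\KK\Phi\simeq(\KK\Phi_1D)^k$. Its composite with the map in question is a triangular matrix with equivalences on the diagonal.
\end{proof}
\end{prp}

%----------------------------------------------------------------------%

\section{The cone of an exact functor}\label{sect:cone}

Suppose $X$ any Waldhausen $\infty$-category and $f\colon\Phi\to X$ an exact functor. We also write $f$ for the colimit-preserving extension $\mathscr{F}\to\overline{X}$ provided by Pr.~\ref{prp:universal}. An object of the cone will be the wedge of an object of $X$ and a forest, and any finite summand of the forest may be traded for its image in $X$.

\begin{cns} Let $E$ be the comma $\infty$-category of triples $(u,\xi,fu\to\xi)$ with $u\in\hPhi$ and $\xi\in\overline{X}$. We abbreviate such a triple to $(u,\xi)$. For $x\in X$, put $[x,u]=(u,x\vee fu)$. Then
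\[
\Map_E([x,u],(u',\xi'))\simeq\Map_{\overline{X}}(x,\xi')\times\Map_{\hPhi}(u,u').
\]
For $z=(u,\xi)$ and a cofinite subforest $v\subset u$, put $z|v=(v,\xi)$. Let $W$ be the class of morphisms $z|v\to z$, and let $L=E[W^{-1}]$. The \textbf{\emph{cone}} of $f$ is the full subcategory
\[
\Cone(f)\subset L
\]
spanned by the objects $[x,u]$. It receives functors
\[
i\colon X\to\Cone(f),\quad ix=[x,0],\qquad j\colon\hPhi\to\Cone(f),\quad ju=[0,u].
\]
For finite $u$, the morphism $[fu,0]\to[0,u]$ lies in $W$. This gives an equivalence $if\simeq j|\Phi$.

The cone of $\Phi\to0$ is $G=\hPhi[W^{-1}]$, the $\infty$-category of \textbf{\emph{germs}} of forests. The exact functor $X\to0$ induces $\pi\colon\Cone(f)\to G$, and $\pi i\simeq0$.
\end{cns}

\begin{dfn} A \textbf{\emph{standard flag}} is a diagram $[x,u]\colon\ord{n}\to\Cone(f)$ with $x\in S_nX$ and $u\in S_n\hPhi$. A \textbf{\emph{cofibration}} of $\Cone(f)$ is a morphism equivalent to a standard flag of length $2$.

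By a cofinite subforest or a summand of a flag $u\in S_n\hPhi$, we mean the flag $(v\cap u_l)_{1\leq l\leq n}$ cut out by a cofinite subforest or a summand $v$ of $u_n$. If $u=t\vee s$ with $t$ finite, then $[x\vee ft,s]\to[x,u]$ is an equivalence of standard flags. We call this replacement \textbf{\emph{trimming}}.
\end{dfn}

The first lemma is a calculus of fractions; compare \cite[Th.~7.2.8]{Cis}.

\begin{lem}\label{lem:maps} For $z=(u,\xi)$ and $z'$ in $E$, one has
\[
\Map_L(z,z')\simeq\colim_{v}\Map_E(z|v,z'),
\]
where the colimit is filtered and runs over the cofinite subforests, or equivalently the cofinite summands, $v\subset u$. The same formula computes maps of $\ord{n}$-diagrams, provided that the first component $u$ of $z$ is a flag.
\begin{proof} Write $H(z')$ for the right side. Suppose $z'=(u',\xi')$ and $v'\subset u'$ cofinite. The map $\Map_E(z|v,z'|v')\to\Map_E(z|v,z')$ is a base change of the monomorphism $\Map_{\hPhi}(v,v')\to\Map_{\hPhi}(v,u')$. Any morphism $v\to u'$ lands in $v'$ once $v$ is replaced with the preimage of $v'$. Hence $H$ inverts $W$.

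For any functor $H'$ from $E$ to spaces that inverts $W$, we have $\Map(H,H')\simeq\lim_vH'(z|v)\simeq H'(z)$. So $H$ is the functor on $L$ corepresented by $z$. The cofinite summands suffice by Cor.~\ref{cor:exhaust}.

Mapping spaces of $\ord{n}$-diagrams are finite limits of mapping spaces, and these commute with filtered colimits. By Cor.~\ref{cor:exhaust}, the intersections $v\cap u_l$ are arbitrarily small among the cofinite subforests of $u_l$. This proves the last statement.
\end{proof}
\end{lem}

In particular, $\Cone(f)$ is essentially small, and $[0,0]$ is a zero object.

\begin{lem}\label{lem:pushouts} Suppose $z_1\leftarrow z_0\to z_2$ a diagram in $E$, with $z_l=(u_l,\xi_l)$, such that $u_0\to u_1$ is a cofibration. Then its pushout $z_3$ exists, is computed componentwise, and is preserved by $E\to L$.
\begin{proof} The first two claims hold because $f$ preserves the pushouts of \ref{nul:forestpushout}. Let $J$ be the poset of pairs of cofinite subforests $v_1\subset u_1$ and $v_2\subset u_2$ such that $v_0=v_1\cap u_0$ maps into $v_2$. For such a pair, $v_3=v_1\cup_{v_0}v_2$ is a cofinite subforest of $u_3$, and the objects $z_l|v_l$ again form a pushout square in $E$.

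Given cofinite subforests $w_l\subset u_l$ for $0\leq l\leq3$, there is an element of $J$ with $v_l\subset w_l$ for all $l$. Indeed, let $v_2=w_2\cap w_3$. By Cor.~\ref{cor:exhaust}, we may choose $v_1$ inside $w_1$ and the preimage of $w_3$, so small that $v_1\cap u_0$ lies in $w_0$ and in the preimage of $v_2$.

Thus $J^{\op}$ is filtered, and it computes each of the four colimits of Lm.~\ref{lem:maps}. So for any $z'$, the square $\Map_L(z_l,z')$ is a filtered colimit of pullback squares.
\end{proof}
\end{lem}

To see that cofibrations compose, and later to compute $K$-theory, we must control the equivalences in the cone. We begin with those in $G$.

\begin{lem}\label{lem:germs} Suppose $u,u'\in S_n\hPhi$. Any equivalence between their images in $\Fun(\ord{n},G)$ is induced by an equivalence $s\simeq s'$ between cofinite summands of $u$ and $u'$.
\begin{proof} By Lm.~\ref{lem:maps}, the equivalence and its inverse are represented by morphisms $\alpha$ and $\beta$ defined on cofinite subforests. Moreover, there are cofinite $w\subset u$ and $w'\subset u'$ on which $\beta\alpha$ and $\alpha\beta$, respectively, are defined and homotopic to the inclusions. Put
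\[
v=w\cap\alpha^{-1}(w')\quad\textrm{and}\quad v'=w'\cap\beta^{-1}(w).
\]
Then $\alpha$ carries $v$ into $v'$, and $\beta$ carries $v'$ into $v$. Inclusions of subforests are monomorphisms, so these restrictions are inverse equivalences. Use them to identify $v$ with $v'$.

Choose cofinite summands $r$ of $u$ and $r'$ of $u'$ that are contained in $v$. Both are summands of $v$. Hence $r\cap r'$ is a cofinite summand of both $r$ and $r'$, and therefore of both $u$ and $u'$.
\end{proof}
\end{lem}

\begin{ntn}\label{ntn:telescope} Suppose $u\in S_n\hPhi$. Choose a cofinal sequence $0=t_0\subset t_1\subset\cdots$ of finite summands of $u$. Put $s_m=u\setminus t_m$ and $d_m=t_{m+1}\setminus t_m$, and form the colimit of $\infty$-categories
\[
X[u]=\colim\Big(S_nX\xrightarrow{\ -\vee fd_0\ }S_nX\xrightarrow{\ -\vee fd_1\ }\cdots\Big).
\]
Let $\mathscr{C}_u$ be the fiber of $\pi\colon\Fun(\ord{n},\Cone(f))\to\Fun(\ord{n},G)$ over $u$. The functors $x\mapsto[x,s_m]$ and the trimming equivalences define a functor $X[u]\to\mathscr{C}_u$.
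\end{ntn}

\begin{lem}\label{lem:fiber} The functor $X[u]\to\mathscr{C}_u$ is fully faithful. Its essential image consists of the objects whose underlying diagram is equivalent to a standard flag.
\begin{proof} Any two objects of $X[u]$ come from objects $x,x'$ at a common stage. After reindexing, we may assume that this is stage $0$. We have $[x,u]|s_m=[x\vee ft_m,s_m]$. So by Lm.~\ref{lem:maps}, the space of maps $[x,u]\to[x',u]$ over the identity germ is
\[
\colim_m\Map(x\vee ft_m,\ x'\vee fu).
\]
Here the transition maps extend a morphism by the inclusion of $fd_m$. Now $fu$ is the colimit of the $ft_{m'}$, and $x\vee ft_m$ is compact in $\Fun(\ord{n},\overline{X})$. Our space is therefore
\[
\colim_{m\leq m'}\Map(x\vee ft_m,\ x'\vee ft_{m'}).
\]
The pairs with $m=m'$ are cofinal, and along them the transition maps are given by $-\vee fd_m$. This is the mapping space in $X[u]$.

Next, consider a standard flag $[x',u']$ together with an equivalence $u'\simeq u$ of germs. By Lm.~\ref{lem:germs}, the latter comes from an equivalence $s'\simeq s$ of cofinite summands. Shrinking both, we may assume that $s=s_m$ for some $m$. Our object is then the image of $x'\vee f(u'\setminus s')$ at stage $m$.
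\end{proof}
\end{lem}

\begin{lem}\label{lem:flags} Every finite sequence of cofibrations in $\Cone(f)$ is equivalent to a standard flag.
\begin{proof} Consider first an equivalence $\gamma\colon[x,u]\to[y,v]$ between objects. By Lm.~\ref{lem:germs}, after trimming both sides we may assume that $\pi\gamma$ comes from an equivalence $u\simeq v$. By Lm.~\ref{lem:fiber}, $\gamma$ is then an equivalence in the filtered colimit $X[u]$, so it comes from an equivalence at a finite stage. Thus, after further trimming, $\gamma$ is the wedge of an equivalence $x\simeq y$ in $X$ and an equivalence $u\simeq v$ in $\hPhi$. This remains true when $u$ and $v$ are trimmed further in corresponding ways.

Now we argue by induction on the length. Suppose we are given a standard flag $[x,u]$ of length $n$, a standard flag $[y,v]\to[y',v']$, and an equivalence $\gamma\colon[x_n,u_n]\to[y,v]$. Choose cofinite summands $s\subset u_n$ and $r\subset v$ for which the trimmed $\gamma$ is a wedge as above. By Cor.~\ref{cor:exhaust}, there is a cofinite summand $r'\subset v'$ with $r'\cap v\subset r$. The summand $r'\cap v$ of $r$ corresponds to a cofinite summand of $s$, and hence of $u_n$. Trim the first flag to this summand and the second to $r'$. They now splice to a standard flag of length $n+1$.
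\end{proof}
\end{lem}

\begin{prp}\label{prp:wald} The cone $\Cone(f)$ is a Waldhausen $\infty$-category, and the functors $i$, $j$ and $\pi$ are exact.
\begin{proof} Equivalences and maps out of $0$ are cofibrations, and cofibrations compose by Lm.~\ref{lem:flags}. It remains to push out a standard flag $[x,u]\to[x',u']$ along a morphism $\gamma\colon[x,u]\to[y,v]$. By Lm.~\ref{lem:maps} and Cor.~\ref{cor:exhaust}, after trimming the flag we may assume that $\gamma$ comes from $E$. Factor the flag as
\[
[x,u]\to[x,u']\to[x',u'].
\]
By Lm.~\ref{lem:pushouts}, the pushout of the first morphism is the cofibration $[y,v]\to[y,w]$, where $w=v\cup_uu'$. The second morphism is a pushout of $ix\to ix'$, so we must push this out along the map given by $x\to y\vee fw$. Since $x$ is compact, that map factors through $y\vee ft$ for a finite summand $t\subset w$. By Lm.~\ref{lem:pushouts} again, the pushout is the cofibration
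\[
[y,w]\simeq[y\vee ft,\ w\setminus t]\to[x'\cup_x(y\vee ft),\ w\setminus t].
\]
So $\Cone(f)$ is a Waldhausen $\infty$-category. We have also shown that all its pushouts along cofibrations are pasted from squares as in Lm.~\ref{lem:pushouts}. Exactness of $i$, $j$ and $\pi$ follows from this and from that lemma.
\end{proof}
\end{prp}

%----------------------------------------------------------------------%

\section{The $K$-theory of the cone}\label{sect:Kcone}

\begin{thm}\label{thm:cone} For any exact functor $f\colon\Phi\to X$, the square
\[
\begin{tikzcd}
\Phi\arrow[r,"f"]\arrow[d]&X\arrow[d,"i"]\\
\hPhi\arrow[r,"j"']&\Cone(f)
\end{tikzcd}
\]
is carried to a pushout square by each functor $\KK^{\oplus}S_n$, and hence by $\KK$. Consequently, there are natural cofiber sequences
\begin{gather*}
\KK^{\oplus}S_n\Phi\to\KK^{\oplus}S_nX\to\KK^{\oplus}S_n\Cone(f),\\
\KK\Phi\to\KK X\to\KK\Cone(f).
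\end{gather*}
\begin{proof} The commutative monoid $N=\iota S_nX$ acts on $\iota S_n\Cone(f)$ over $\iota S_nG$. We claim that
\[
\iota S_n\Cone(f)/N\to\iota S_nG
\]
is an equivalence. Colimits of spaces are universal, so it suffices to show that each fiber of $\iota S_n\Cone(f)\to\iota S_nG$ has contractible orbit space.

By Lm.~\ref{lem:flags} for $G$, every point of the base is the germ of some $u\in S_n\hPhi$. By Lms.~\ref{lem:fiber} and~\ref{lem:flags}, the fiber over $u$ is $\iota X[u]$. In Nt.~\ref{ntn:telescope}, the map $x\mapsto[x,s_m]$ is the orbit map of the point $[0,s_m]$, and trimming identifies this point with the translate of $[0,s_{m+1}]$ by $fd_m$. So the fiber is, as an $N$-module, a sequential colimit of free modules of rank one. Its orbit space is a sequential colimit of points. This proves the claim.

After group completion, we obtain a cofiber sequence
\[
\KK^{\oplus}S_nX\to\KK^{\oplus}S_n\Cone(f)\to\KK^{\oplus}S_nG.
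\]

When $f=\id_{\Phi}$, the functor $j$ is an equivalence of Waldhausen $\infty$-categories. Indeed, maps out of finite forests are proper, so Lm.~\ref{lem:maps} gives
\[
\Map(ju,ju')\simeq\colim_{u=t\vee s}\Map_{\mathscr{F}}(t,u')\times\Map_{\hPhi}(s,u')\simeq\Map_{\hPhi}(u,u'),
\]
where $t$ runs over the finite summands of $u$. Moreover, every standard flag $[x,u]$ is equivalent to $j(x\vee u)$.

For general $f$, we therefore have a map from the cofiber sequence for $\id_{\Phi}$ to the one for $f$. It is given by the square of the theorem on the first two terms, and by the identity on the third. So that square is carried to a pushout. The last statement follows from Lm.~\ref{lem:swindle}.
\end{proof}
\end{thm}

\begin{nul}\label{nul:functorial} We need these constructions for modules. The assignment $D\mapsto\mathscr{F}$ is a $2$-functor to presentable $\infty$-categories and colimit-preserving functors. The functor induced by a coproduct-preserving $F\colon D\to D'$ preserves finite and countable objects, summands, and preimages of summands. It also preserves proper maps, since any finite summand of $FV$ lies in $FV'$ for a finite summand $V'\subset V$. A natural transformation $F\to F'$ has proper components, because on countable objects they are coproducts of maps between finite objects.

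Hence $\Phi_k$ and $\hPhi_k$ are sub-$2$-functors, and they take values in $\bWald$. The equivalences of Prs.~\ref{prp:universal} and~\ref{prp:Kforest} are induced by the $2$-natural inclusion $\Phi\subset\mathscr{F}$ and the $2$-natural functor $e$.

The cone is obtained from $\hPhi\to\overline{X}$ by three operations: forming the comma $\infty$-category, inverting $W$, and passing to the full subcategory on the objects $[x,u]$. Each of them is $2$-functorial, since the induced functors preserve $W$ and these objects. The induced functors also preserve standard flags and the squares of Lm.~\ref{lem:pushouts}, so they are exact by the proof of Pr.~\ref{prp:wald}. The equivalence $if\simeq j|\Phi$ comes from a $2$-natural transformation in $E$. Finally, all these constructions preserve finite products; for the localization, this follows from Lm.~\ref{lem:maps}.

Suppose, then, that $D\colon\bA\to\bCat^{\sqcup}$ preserves finite products and has extensive values, and that $X$ is a Waldhausen $\bA$-module. Morphisms $D\to S_kX$ correspond to morphisms of Waldhausen $\bA$-modules $f\colon\Phi_kD\to X$. For any such $f$, the square of Th.~\ref{thm:cone}, formed objectwise, is a square in $\Wald(\bA)$ that depends functorially on $(D,X,f)$. The cofiber sequences of that theorem are then cofiber sequences of Mackey functors.
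\end{nul}

%----------------------------------------------------------------------%

\section{Attaching cones}

We now prove Th.~\ref{thm:main} by a small object argument. The plan is to correct the direct sum $K$-theory of each $S_kX$, rather than the $K$-theory of $X$ itself.

\begin{ntn} Suppose $X$ a Waldhausen $\bA$-module and $\phi\colon\KK X\to M$ a morphism of connective Mackey functors. For $k\geq1$, let
\[
\phi_k\colon\KK^{\oplus}S_kX\to M^k
\]
be the morphism whose $i$-th component is the composite
\[
\KK^{\oplus}S_kX\xrightarrow{\ x_i\ }\KK^{\oplus}X\to\KK X\xrightarrow{\ \phi\ }M.
\]
\end{ntn}

\begin{lem}\label{lem:levelwise} If every $\phi_k$ is an equivalence, then so are $\phi$ and $\KK^{\oplus}X\to\KK X$.
\begin{proof} The simplicial object $\KK^{\oplus}S_{\bullet}X$ vanishes in degree $0$, and it is augmented to $\Sigma M$ by $\Sigma\phi$. It therefore maps to the \v{C}ech nerve of $0\to\Sigma M$. The edges $\{0,i\}$ identify the $k$-th term of that nerve with $M^k$, and the map in degree $k$ with $\phi_k$. The realization of this simplicial map is $\Sigma\phi$, which is thus an equivalence. The second claim follows by considering $\phi_1$.
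\end{proof}
\end{lem}

\begin{nul}\label{nul:adjunction} For any family of spaces $Z=(Z_a)$, Pr.~\ref{prp:Kforest} and Lm.~\ref{lem:free} give an equivalence
\[
\Map(\KK\Phi_kD_Z,M)\simeq\prod_a\Map(Z_a,\Omega^{\infty}M(a)^k),
\]
natural in $Z$ and $M$. By Lm.~\ref{lem:free} and \ref{nul:functorial}, a family of maps $Z_a\to\iota S_kX(a)$ determines a morphism $f\colon\Phi_kD_Z\to X$. Under the displayed equivalence, $\phi\circ\KK f$ corresponds to the composite of this family with $\phi_k$.
\end{nul}

\begin{cns}\label{cns:step} Given $(X,M,\phi)$ and $k\geq1$, let $Z_a$ be the fiber of the map
\[
\iota S_kX(a)\to\Omega^{\infty}M(a)^k
\]
induced by $\phi_k$. The maps $Z_a\to\iota S_kX(a)$ determine $f\colon\Phi_kD_Z\to X$. By \ref{nul:adjunction}, the composite $\phi\circ\KK f$ has a canonical nullhomotopy. By Th.~\ref{thm:cone} and \ref{nul:functorial}, this extends $\phi$ along $X\to\Cone(f)$ to a morphism
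\[
\phi'\colon\KK\Cone(f)\to M.
\]
Write $R_k(X,\phi)=(\Cone(f),\phi')$. This pair, and the morphism to it from $(X,\phi)$, are functorial in $(X,M,\phi)$.

The map $Z_a\to\iota S_kX(a)$ factors through $\iota S_k\Phi_kD_Z(a)$. Hence, by the first cofiber sequence of Th.~\ref{thm:cone}, the map of spaces
\[
Z_a\to\Omega^{\infty}\KK^{\oplus}S_k\Cone(f)(a)
\]
is nullhomotopic.
\end{cns}

\begin{proof}[Proof of Th.~\ref{thm:main}] Apply \ref{nul:adjunction} with $k=1$ to the identity maps of the spaces $\Omega^{\infty}M(a)$. We obtain a morphism $\KK\Phi_1D_{\Omega^{\infty}M}\to M$. Put
\[
X_0=X\oplus\Phi_1D_{\Omega^{\infty}M},
\]
and let $\phi^0\colon\KK X_0\to M$ be the sum of $\phi$ and this morphism. By construction, $\iota X_0(a)\to\Omega^{\infty}M(a)$ has a section $s$ for each $a$. For $k\geq1$, consider the map
\[
(y_1,\dots,y_k)\mapsto(sy_1\rightarrowtail sy_1\vee sy_2\rightarrowtail\dots\rightarrowtail sy_1\vee\dots\vee sy_k).
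\]
Its composite with $\iota S_kX_0(a)\to\Omega^{\infty}M(a)^k$ takes partial sums, so it is an equivalence. Hence $\iota S_kX_0(a)\to\Omega^{\infty}M(a)^k$ has a section as well.

Fix a sequence $k_0,k_1,\dots$ in which every positive integer occurs infinitely often. Define
\[
(X_{m+1},\phi^{m+1})=R_{k_m}(X_m,\phi^m)\qquad\textrm{and}\qquad T(X,\phi)=\colim_mX_m.
\]
The colimit is formed objectwise, and $\KK$ preserves it. So the $\phi^m$ assemble to a morphism $\psi\colon\KK T(X,\phi)\to M$ that extends $\phi$. Everything here is functorial in $(X,M,\phi)$.

Now fix $a$ and $k$, and consider the commutative monoids $N_m=\iota S_kX_m(a)$ over $Q=\Omega^{\infty}M(a)^k$. Their colimit is $\iota S_kT(X,\phi)(a)$. We have seen that $N_0\to Q$ has a section. Whenever $k_m=k$, the fiber of $N_m\to Q$ maps nullhomotopically to $\Omega^{\infty}N_{m+1}^{\gp}$, by Cn.~\ref{cns:step}. So Lm.~\ref{lem:gp} shows that $\psi_k$ is an equivalence at $a$. Since $a$ and $k$ were arbitrary, Lm.~\ref{lem:levelwise} completes the proof.
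\end{proof}

%----------------------------------------------------------------------%

\appendix

\section{Stable $\infty$-categories do not suffice}

Call a Waldhausen bicartesian fibration \textbf{\emph{stable}} if its fibers are stable $\infty$-categories in which every map is a cofibration. In view of \cite{RSW1,HR}, one might hope that these already realize every Mackey functor over every triple. They do not.

\begin{exm}\label{exm:cantor} Let $C$ be the category of second countable profinite sets, and let $2^{\omega}$ be the Cantor set. Declare every morphism egressive. Declare $U\to Y$ ingressive if $U$ is a finite disjoint union of clopen subspaces, each isomorphic over $Y$ to $Y'$ or to $Y'\times2^{\omega}$ for some clopen $Y'\subset Y$.

This class is stable under pullback and under finite coproducts in the source. A clopen subspace of $Y'\times2^{\omega}$ is a finite disjoint union of products of clopen subspaces, and every nonempty clopen subspace of $2^{\omega}$ is homeomorphic to $2^{\omega}$. So the class is stable under restriction to clopen subspaces of the source. Since $2^{\omega}\times2^{\omega}\cong2^{\omega}$, it is also closed under composition. We thus have an essentially small disjunctive triple, to which the Localization Theorem applies.

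Let $\bA$ be its $(\infty,2)$-category of spans. Then $\bA(1,1)$ is the full subcategory of $C$ spanned by the finite sets and their disjoint unions with $2^{\omega}$. Counting isolated points gives a surjection $\pi_0\KK^{\oplus}\bA(1,1)\to\mathbf{Z}$. Hence the Burnside Mackey functor $\KK^{\oplus}\bA(1,-)$ is nonzero.
\end{exm}

\begin{prp}\label{prp:counter} Every stable Waldhausen bicartesian fibration over the triple of Ex.~\ref{exm:cantor} has vanishing $K$-theory, both connective and nonconnective.
\begin{proof} Let $X$ be the corresponding Waldhausen $\bA$-module. Fix $c\in C$, and let $X'$ be the idempotent completion of $X(c)$. Letting the span $c\leftarrow c\times U\to c$ act on $X(c)$ defines a functor
\[
\rho\colon\bA(1,1)\to\Fun^{\mathrm{ex}}(X',X')
\]
that carries the point to the identity. It preserves finite coproducts by Lm.~\ref{lem:automatic}. Its target is idempotent complete, so $\rho$ extends to a coproduct-preserving functor on the closure of $\bA(1,1)$ under retracts in $C$.

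The one-point compactification $P$ of $\mathbf{N}$ lies in this closure, since it is a retract of $P\times2^{\omega}\cong2^{\omega}$. The homeomorphism $1\sqcup P\cong P$ now gives $\id\oplus\rho(P)\simeq\rho(P)$. Hence the connective and nonconnective $K$-theory of $X'$ vanish. The latter is the nonconnective $K$-theory of $X(c)$. By the cofinality theorem \cite{Bar16}, the map $\KK X(c)\to\KK X'$ is injective on all homotopy groups, so $\KK X(c)$ vanishes too.
\end{proof}
\end{prp}

\begin{wrn}\label{wrn:stable} Over finite sets, stable $\infty$-categories do realize every spectrum \cite{RSW1}, but $K$-theory is not a localization from them onto $\Sp$ or $\Sp_{\geq0}$. If it were, its space of natural endomorphisms would be that of the identity functor, namely $\Omega^{\infty}\mathbf{S}$. However, tensoring and evaluating at the unit exhibit $\Omega^{\infty}\KK(\mathbf{S})$ as a retract of that space. This is impossible, because $\pi_3\KK(\mathbf{S})\cong\mathbf{Z}/24\oplus\mathbf{Z}/2$ \cite{BW}, whereas $\pi_3\mathbf{S}\cong\mathbf{Z}/24$.
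\end{wrn}

\end{document}
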